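\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mech}{\mathcal{M}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\pos}{\mathrm{PoS}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}

\title{The Pareto Frontier of Strategic Scheduling by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the trade-off between the Price of Anarchy (PoA) and the Price of Stability (PoS) that Filos-Ratsikas, Giannakopoulos and Lazos established for scheduling on $n$ unrelated machines. Their two lower bounds for arbitrary mechanisms follow together from an instance with identical tasks. Their Pareto frontier for anonymous task-independent mechanisms follows from counting the tasks of two colours, and from one load estimate that gives both matching upper bounds.

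The shorter arguments also prove more. The count does not use anonymity, so the same frontier holds for all task-independent mechanisms. Our bound for arbitrary mechanisms is stronger than the original one, and we show separately that it is tight.
\end{abstract}

\section{Introduction}

In the scheduling problem of Nisan and Ronen~\cite{NR}, a mechanism distributes tasks among $n$ selfish machines and pays them, with the aim of a small makespan. The resulting game may have many equilibria. The \emph{Price of Anarchy}~\cite{KP} compares the worst of them with the optimum, and the \emph{Price of Stability}~\cite{ADK} does the same for the best.

Filos-Ratsikas, Giannakopoulos and Lazos~\cite{FGL} asked how small the two ratios can be for one and the same mechanism. Their answer has three parts. The mechanism $\SP_\alpha$ that appears in it is recalled in Definition~\ref{def:sp}.

\begin{main}[{\cite[Theorems 1, 2 and 6--8]{FGL}}]
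Let $n\geq2$.
\begin{enumerate}
\item[\textup{(I)}] Every mechanism has $\poa\geq n$. For every $\alpha>0$, if $\poa<\alpha$ then $\pos\geq\frac{n-1}{\alpha}+1$.
\item[\textup{(II)}] For every anonymous task-independent mechanism and every $\alpha>1$, if $\poa<(n-1)\alpha+1$ then $\pos\geq\frac{n-1}{\alpha}+1$.
\item[\textup{(III)}] For $\alpha\geq1$, mechanism $\SP_\alpha$ has $\poa\leq(n-1)\alpha+1$ and $\pos\leq\frac{n-1}{\alpha}+1$.
\end{enumerate}
\end{main}

Part (I) is the general trade-off. Parts (II) and (III) determine the Pareto frontier of anonymous task-independent mechanisms. We prove all three from the definitions.

\subsection{Our Contributions}

\paragraph{A simpler proof:}
In~\cite{FGL}, part (I) takes a monotonicity lemma and two separate constructions. We obtain both of its statements from one instance, in which all tasks are alike (Theorem~\ref{thm:all}).

The original proof of (II) uses anonymity to carry equilibria from one labelling of the machines to another. It then extracts, by an iterated selection, $n-1$ tasks on which the mechanism behaves alike. We need neither step. Every task is given its own cost vector and is coloured red or blue. The PoA bounds the number of red tasks, the PoS bounds the number of blue ones, and adding the two bounds proves the result (Theorem~\ref{thm:ti}).

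The two halves of (III) have separate analyses in~\cite{FGL}. Here they are the cases $c=\alpha$ and $c=1/\alpha$ of a two-line estimate (Lemma~\ref{lem:load}).

\paragraph{Sharper bounds:}
Without anonymity, \cite[Theorem~9]{FGL} proves (II) with a loss of $\sqrt2$ on each side, and the tight bound is left open. That proof needs discretized thresholds, an extremal lemma on matrices and a pigeonhole argument over the behaviours of single-task mechanisms. Theorem~\ref{thm:ti} replaces it too, with no loss. The question whether general mechanisms can beat $\SP_\alpha$ is also left open in~\cite{FGL}. They can when $n\geq3$, and Theorem~\ref{thm:all} describes their exact frontier (Theorem~\ref{thm:tight}). This last result plays no part in the proof of the Main Theorem.

\subsection{Related Work}

\subsubsection{Anarchy versus Stability}

The only earlier proof of the Main Theorem that we know is that of~\cite{FGL}. We keep several of its ingredients: the device of setting the costs of assigned tasks to zero, the two opposite star-shaped instances, and the description of the possible winners of $\SP_\alpha$. The first of these is a case of Maskin monotonicity~\cite{Maskin}. Trade-offs between the two ratios have also been studied in covering games~\cite{RPM} and in congestion games~\cite{CPM}.

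\subsubsection{Lower Bounds for Selfish Scheduling}

Identical tasks with one fast machine are used in~\cite{GKK}, for scheduling without money. Averaging over the centre of a star gives the lower bounds for truthful task-independent mechanisms in~\cite{CKK10,LY}. The closest relative of our count is the use of Young's inequality by Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK23}, in their proof that deterministic truthful mechanisms cannot beat the ratio $n$. Our count is a discrete form of that area argument, with one area charged to the PoA and the other to the PoS.

\subsubsection{Scheduling with Predictions}

Chan, Lin and Wang~\cite{CLW} study truthful job-wise weighted mechanisms that receive a prediction of the costs. They show that the best robustness at consistency $C>1$ is $\max\{n,(n-1)C/(C-1)\}$. Our Theorems~\ref{thm:all} and~\ref{thm:tight} arrive at the same curve for the equilibria of arbitrary mechanisms, with the PoS in the place of consistency and the PoA in the place of robustness.

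\section{Model and Notation}

The model is that of~\cite{FGL}. There are $n\geq2$ machines and $m$ tasks, and $[n]=\{1,\dots,n\}$. A \emph{profile} $\bt\in\Rp^{n\times m}$ lists the cost $t_{i,j}$ of each task $j$ on each machine $i$. We write $t_i(S)=\sum_{j\in S}t_{i,j}$. An \emph{allocation} $X=(X_1,\dots,X_n)$ partitions the tasks among the machines. Its \emph{makespan} is $\max_i t_i(X_i)$, and $\opt(\bt)$ is the least makespan of any allocation.

For each $m$, a \emph{mechanism} $\mech$ maps reports $\bs\in\Rp^{n\times m}$ to an allocation $X$ and payments $p_i\geq0$. Machine $i$ chooses row $i$ of $\bs$ and has utility $p_i-t_i(X_i)$. The reports are a (pure Nash) \emph{equilibrium} if no machine gains by changing its own row. As in~\cite{FGL}, mechanisms are required to have an equilibrium for every profile. We set
\[
\poa(\mech)=\sup_{m,\bt}\frac{\text{largest equilibrium makespan}}{\opt(\bt)},
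\qquad
\pos(\mech)=\sup_{m,\bt}\frac{\text{least equilibrium makespan}}{\opt(\bt)},
\]
reading $0/0$ as $1$. Thus $1\leq\pos\leq\poa$.

\subsection{Task-Independent Mechanisms}

\begin{definition}[Task-independence and anonymity]
A mechanism is \emph{task-independent} if it runs a single-task mechanism, called a \emph{component}, on each column of $\bs$ and adds up the payments. The component may depend on the task and on $m$. The mechanism is also \emph{anonymous} if, for every component and every cost vector with distinct entries, permuting the costs permutes accordingly the set of machines that win the task in some equilibrium.
\end{definition}

In such a mechanism a machine's utility is a sum with one term per column. Hence $\bs$ is an equilibrium exactly when each column is an equilibrium of its component. In particular, every component has an equilibrium for every cost vector, and \emph{equilibria can be chosen task by task}.

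\section{The Trade-off for All Mechanisms}

The idea is that, when the PoA is small, a slow machine can hold only boundedly many tasks. The fast machine must then do almost all the work.

\begin{theorem}\label{thm:all}
For every mechanism $\mech$ and every $\alpha>0$,
\[
\poa(\mech)<\alpha+n-1\quad\Longrightarrow\quad\pos(\mech)\geq\frac{n-1}{\alpha}+1 .
\]
\end{theorem}

\begin{proof}
Put $\sigma=1+\frac{n-1}{\alpha}$, so that the hypothesis reads $\poa<\alpha\sigma$. Take $m$ tasks, each of cost $1$ on machine $1$ and $\alpha$ on every other machine. Any $r$ of them can be scheduled with makespan at most $r/\sigma+c$, where $c=\max\{1,\alpha\}$: allow $\lceil r/\sigma\rceil$ tasks on machine $1$ and $\lceil r/(\alpha\sigma)\rceil$ on each of the others.

Suppose that an equilibrium $\bs$, with allocation $X$, gives $r$ tasks to a machine $i\neq1$. For every machine $\ell\neq i$, set its costs for the tasks in $X_\ell$ to zero. This raises its utility at $\bs$ by its former load, and its utility after any deviation by at most that much. So $\bs$ is still an equilibrium. The tasks outside $X_i$ can now be scheduled for free, and therefore
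\[
\alpha r\leq\poa\cdot(r/\sigma+c).
\]
Since $\poa/\sigma<\alpha$, this bounds $r$ by a number $R$ that does not depend on $m$.

In the original instance, then, every equilibrium puts load at least $m-(n-1)R$ on machine $1$, while the optimum is at most $m/\sigma+c$. Letting $m\to\infty$ gives $\pos\geq\sigma$.
\end{proof}

\begin{corollary}\label{cor:one}
Part \textup{(I)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
If $\poa<n$, the case $\alpha=1$ gives $\pos\geq n>\poa$, which is impossible. The second statement follows from $\alpha<\alpha+n-1$.
\end{proof}

\section{The Frontier for Task-Independent Mechanisms}

\subsection{The Trade-off}

The following theorem contains part (II), and does not assume anonymity.

\begin{theorem}\label{thm:ti}
For every task-independent mechanism $\mech$ with finite PoA and every $\alpha>0$,
\begin{equation}\label{eq:ti}
\frac{\poa(\mech)-1}{\alpha}+\alpha\bigl(\pos(\mech)-1\bigr)\geq2(n-1).
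\end{equation}
In particular, $\poa(\mech)<(n-1)\alpha+1$ implies $\pos(\mech)>\frac{n-1}{\alpha}+1$.
\end{theorem}

We test the mechanism on \emph{stars}. In a star, one machine is the \emph{centre} and some of the others are \emph{leaves}. Each leaf $\ell$ has its own task, which costs $z>0$ on $\ell$ and $w_\ell$ on the centre. One \emph{spare} task costs $z$ on the centre. All other costs of these tasks equal some $H\geq z+\sum_\ell w_\ell$, and all remaining tasks cost $0$ everywhere.

The optimum of a star is $z$. If no leaf receives its own task, the makespan is at least $z+\sum_\ell w_\ell$: either some machine incurs a cost $H$, or the centre receives the spare task and all the leaves' tasks.

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
Fix a positive integer $q$ and let $H=nq\max\{1,\alpha\}$. Take one spare task, and one task $(i,k,x,y)$ for every ordered pair of machines $i\neq k$ and all $x,y\in[q]$. To the latter task attach the cost vector
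\[
x\ \text{ on machine } i,\qquad \alpha y\ \text{ on machine } k,\qquad H\ \text{ elsewhere}.
\]
Colour it \emph{red} if, under these costs, some equilibrium of its component gives it to $k$. Otherwise colour it \emph{blue}. In the stars below, the picked tasks keep their attached costs, and all other tasks except the spare cost $0$.

\emph{Red tasks.} Fix $k$ and $x$. For each $i$ that has a red task $(i,k,x,y)$, pick the one with the largest value $y=y_i$. The picked tasks and the spare form a star with centre $k$, $z=x$ and $w_i=\alpha y_i$. Some equilibrium gives every picked task to $k$, so $x+\alpha\sum_i y_i\leq\poa\cdot x$. The number of red tasks with these $k$ and $x$ is therefore at most
\[
\sum_i y_i\leq\frac{\poa-1}{\alpha}\,x .
\]

\emph{Blue tasks.} Fix $i$ and $y$. For each $k$ that has a blue task $(i,k,x,y)$, pick the one with the largest value $x=x_k$. Now we get a star with centre $i$, $z=\alpha y$ and $w_k=x_k$. No equilibrium gives a picked task to its leaf, so $\alpha y+\sum_k x_k\leq\pos\cdot\alpha y$. The number of blue tasks with these $i$ and $y$ is therefore at most
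\[
\sum_k x_k\leq\alpha(\pos-1)\,y .
\]

Summing the first bound over $k,x$ and the second over $i,y$ counts every coloured task:
\[
n(n-1)q^2\leq n\,\frac{q(q+1)}{2}\left(\frac{\poa-1}{\alpha}+\alpha(\pos-1)\right).
\]
Letting $q\to\infty$ gives~\eqref{eq:ti}.
\end{proof}

\subsection{Mechanisms that Attain the Frontier}

\begin{definition}[$\SP_\alpha$~\cite{FGL}]\label{def:sp}
Let $\alpha\geq1$. Mechanism $\SP_\alpha$ treats the reports for each task as bids in a separate auction. A lowest bidder wins. It is paid the smaller of $\alpha$ times its own bid and the lowest competing bid. The other machines are paid nothing.
\end{definition}

We first determine who can win a task, as is done in~\cite[Lemmas 2 and 3]{FGL}.

\begin{lemma}[Possible winners]\label{lem:win}
Run $\SP_\alpha$ on one task with costs $t_1,\dots,t_n$, and let $\tau=\min_i t_i$.
\begin{enumerate}
\item[\textup{(a)}] In every equilibrium the winner has cost at most $\alpha\tau$.
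\item[\textup{(b)}] If $\alpha>1$ and $t_k\leq\alpha\tau$, some equilibrium is won by $k$ or by a machine of cost $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k$ win with bid $b$. It could bid high and lose, so its payment covers its cost, and $t_k\leq\alpha b$. If $t_k>\alpha\tau$ then $b>\tau$. A machine of cost $\tau$, which now has utility $0$, would then gain by bidding strictly between $\tau$ and $b$.

(b) Let $b=\min_{i\neq k}t_i$. If $b>0$, let $k$ bid $b$ and all others bid $\alpha b$. Then $k$ wins and is paid $\alpha b\geq t_k$, the most it can get against these bids. Any other machine that deviates and wins is paid at most $b$, which does not exceed its cost. If $b=0$, then $t_k=0$ too, and we let all machines bid their costs. A machine of cost $0$ wins. Some bid is still $0$ after any unilateral deviation, so nobody can obtain a positive payment.
\end{proof}

Both upper bounds come from the next estimate.

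\begin{lemma}[Load estimate]\label{lem:load}
Start from an optimal allocation and move some tasks, each to a machine on which it costs at most $c\geq0$ times as much as before. The new makespan is at most $\bigl(1+(n-1)c\bigr)\opt$.
\end{lemma}

\begin{proof}
A machine keeps load at most $\opt$ of its own. It receives load at most $c\cdot\opt$ from each of the other $n-1$ machines.
\end{proof}

\begin{theorem}\label{thm:sp}
For $\alpha>1$ and any tie-breaking rule, $\SP_\alpha$ has an equilibrium for every profile, is anonymous, and satisfies
\[
\poa(\SP_\alpha)\leq(n-1)\alpha+1,\qquad \pos(\SP_\alpha)\leq\frac{n-1}{\alpha}+1 .
\]
\end{theorem}

\begin{proof}
Fix an optimal allocation. By Lemma~\ref{lem:win}(a), Lemma~\ref{lem:load} applies to every equilibrium with $c=\alpha$.

Next, apply Lemma~\ref{lem:win}(b) to each task. Take for $k$ its machine in the optimal allocation if that machine's cost is at most $\alpha\tau$, and a machine of cost $\tau$ otherwise. In the resulting equilibrium each task either stays in place or costs at most $1/\alpha$ times as much as before. So Lemma~\ref{lem:load} applies with $c=1/\alpha$.

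Finally, when the costs of a task are distinct, Lemma~\ref{lem:win} says that its possible winners are exactly the machines of cost at most $\alpha\tau$. This is anonymity.
\end{proof}

\begin{remark}[The case $\alpha=1$]\label{rem:fp}
Mechanism $\SP_1$ is the First-Price mechanism. Under the standing requirement that equilibria exist, Lemmas~\ref{lem:win}(a) and~\ref{lem:load} give anonymity and $\pos\leq\poa\leq n$. This completes part (III).

For $\alpha=1$ existence depends on the tie-breaking rule, and the following rule ensures it. Split $(0,\infty)$ into dense sets $D_1,\dots,D_n$, and let machine $i$ win an $n$-way tie at a bid in $D_i$. If $k$ is the only machine of cost $\tau$, all machines bid the same number in $D_k$, strictly between $\tau$ and the next smallest cost. If several machines have cost $\tau$, all bid their costs. In both cases the winner has nonnegative utility and cannot be paid more, and no loser can win at a price above its cost.
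\end{remark}

\begin{corollary}[The Pareto frontier]
Both bounds in part \textup{(III)} are equalities. Every task-independent mechanism with finite PoA is matched or beaten in both ratios by some $\SP_\alpha$ with $\alpha\geq1$.
\end{corollary}

\begin{proof}
A strict inequality in (III) would contradict~\eqref{eq:ti}. Given $\mech$, Corollary~\ref{cor:one} lets us write $\poa(\mech)=(n-1)\alpha+1$ with $\alpha\geq1$. Then~\eqref{eq:ti} gives $\pos(\mech)\geq\frac{n-1}{\alpha}+1$.
\end{proof}

\section{Discussion and Open Questions}

\subsection{Anonymity and the Number of Tasks}

Minimizing the left side of~\eqref{eq:ti} over $\alpha$ puts the task-independent trade-off in the form
\[
(\poa-1)(\pos-1)\geq(n-1)^2 .
\]
The anonymous mechanisms $\SP_\alpha$ attain equality, so nothing is gained by treating the machines unequally. Our lower bounds let the number of tasks grow, as the definitions of both ratios allow. The instances in~\cite{FGL} for (I) and (II) have at most $n^2$ tasks. We have not determined the frontier for a fixed number of tasks.

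\subsection{Beyond Task-Independence}

Theorem~\ref{thm:all} cannot be improved. The following is proved in Appendix~\ref{app:tight}.

\begin{theorem}\label{thm:tight}
For every $\alpha\geq1$ there is a mechanism with $\poa\leq\alpha+n-1$ and $\pos\leq\frac{n-1}{\alpha}+1$.
\end{theorem}

Conversely, a mechanism with finite PoA has $\poa=\alpha+n-1$ for some $\alpha\geq1$. Applying Theorem~\ref{thm:all} with parameters decreasing to $\alpha$ gives $\pos\geq\frac{n-1}{\alpha}+1$. So the frontier of all mechanisms with finite PoA is the curve
\[
\frac{1}{\pos}+\frac{n-1}{\poa}=1,\qquad \poa\geq n .
\]
For $n\geq3$ and $\alpha>1$ we have $\alpha+n-1<(n-1)\alpha+1$, so general mechanisms do strictly better than task-independent ones.

The mechanism behind Theorem~\ref{thm:tight} is admissible in the model, but it is artificial. It encodes a whole profile in each report, offers unbounded payments outside equilibrium, and is not claimed to run in polynomial time. We leave open whether a natural mechanism reaches this curve.

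\appendix

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

For $n=2$ take $\SP_\alpha$, with the tie-breaking rule of Remark~\ref{rem:fp} if $\alpha=1$. Let $n\geq3$. For each profile $\bu$, fix an allocation $X(\bu)$ that minimizes
\[
\Phi_{\bu}(X)=\sum_i u_i(X_i)+(\alpha-1)\max_i u_i(X_i).
\]

\paragraph{The mechanism.}
We adapt Maskin's canonical construction~\cite{Maskin}. A \emph{message} is a triple $(\bu,Z,g)$ consisting of a profile, a set of tasks and a real $g\geq0$. The messages have the same cardinality as $\Rp^m$, so we may read each report as a message through a fixed bijection.
\begin{enumerate}
\item If all machines send the same message, with profile $\bu$, the allocation is $X=X(\bu)$ and machine $i$ is paid $u_i(X_i)$.
\item Suppose all machines but $k$ send the same message, with profile $\bu$, and $k$ sends a different one, with set $Z$. Then $k$ receives $Z$ and is paid $u_k(Z)$. The remaining tasks go to the lowest-numbered other machine, and nobody else is paid.
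\item In every other case, machine $1$ receives all tasks and each machine is paid the number $g$ in its own message.
\end{enumerate}

\paragraph{Its equilibria.}
If two messages differ, a third machine can send a message unlike both, with $g$ as large as it wishes, and rule~3 applies. So every equilibrium is unanimous. At a unanimous message with profile $\bu$, the deviations of machine $k$ let it take any set $Z$ for the payment $u_k(Z)$. Write $X=X(\bu)$. The unanimous message is an equilibrium under $\bt$ exactly when each $X_k$ maximizes $u_k(Z)-t_k(Z)$, that is, when for all $k$
\begin{equation}\label{eq:eq}
t_{k,j}\leq u_{k,j}\ \text{ for } j\in X_k,
\qquad
t_{k,j}\geq u_{k,j}\ \text{ for } j\notin X_k .
\end{equation}

\paragraph{Price of Stability.}
Let $Y$ be an optimal allocation for $\bt$, with makespan $T$. The choice $\bu=\bt$ satisfies~\eqref{eq:eq}, so an equilibrium exists, and its allocation $X$ satisfies
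\[
\alpha\max_i t_i(X_i)\leq\Phi_{\bt}(X)\leq\Phi_{\bt}(Y)\leq(n+\alpha-1)T .
\]

\paragraph{Price of Anarchy.}
Let $\bu$ and $X=X(\bu)$ satisfy~\eqref{eq:eq}, and fix a machine $i$. Modify $X$ by moving each task of $X_i\setminus Y_i$ to its machine in $Y$. Measured by $\bu$, machine $i$ loses load $u_i(X_i\setminus Y_i)$, and each machine $k\neq i$ gains load
\[
u_k(X_i\cap Y_k)\leq t_k(X_i\cap Y_k)\leq T .
\]
So the largest load grows by at most $T$. Since $X$ minimizes $\Phi_{\bu}$, it follows that
\[
u_i(X_i\setminus Y_i)\leq(n-1)T+(\alpha-1)T .
\]
Using~\eqref{eq:eq} once more, $t_i(X_i)\leq t_i(Y_i)+u_i(X_i\setminus Y_i)\leq(\alpha+n-1)T$. \qed

\end{document}
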